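\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\av}{{\mathbb E}}
\newcommand{\lp}{\widetilde{\rm P}}
\newcommand{\lE}{\widetilde{\rm E}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bU}{{\boldsymbol U}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\eop}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}

\title{On the global approximation of the closest\\ stable nonnegative matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
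\maketitle

\begin{abstract}
We study the search for the Schur stable non-negative matrix closest to a given $d\times d$ matrix in the Frobenius norm. The algorithm of Guglielmi and Protasov looks for a local minimum, which can be arbitrarily worse than the global one. We prove that, for every $\varepsilon>0$, a randomized polynomial-time algorithm finds a stable non-negative matrix whose distance exceeds the global minimum by a factor of at most $C_\varepsilon d^{\,\varepsilon}$. This holds for every rational matrix, the factor does not depend on its entries, and the constraints are satisfied exactly. In quasi-polynomial time the factor becomes $2^{O(\sqrt{\log d})}$. The range $\varepsilon>0$ is sharp: approximation within any constant factor is NP-hard. Both results also hold for the Hurwitz stability of Metzler matrices.

\begin{flushright}
\textbf{AMS 2020} {\em subject classification: 15B48, 90C26, 68W25, 68Q17}
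\end{flushright}
\end{abstract}

\head{1. Introduction}

In population models, in economics and in network dynamics one often has to make a positive linear system stable by a small change of its coefficients. For a real $d\times d$ matrix $A$, this leads to the {\em positive stabilizing problem}
\begin{equation}\label{eq.prob}
\left\{
\begin{array}{l}
\|X-A\|\ \to\ \min\\[1mm]
\rho(X)\le 1,\quad X\ge 0,
\end{array}
\right.
\end{equation}
where $\rho$ is the spectral radius and $\|\cdot\|$ is the Frobenius norm. We denote its optimal value by $r(A)$.

The feasible set is not convex, and the usual methods of matrix stabilization in this norm are local~\cite{A, GP, ONV}. The main theorem of Guglielmi and Protasov on problem~\eqref{eq.prob} states that their relaxation scheme converges linearly to a stationary point, which is a local minimum if the convergence is stable \cite[Section~4.7]{GP}. They show that a strictly positive local minimum is global. They also exhibit matrices with at least $2^d$ local minima and regard this as a sign of high complexity. For a general matrix their results give no comparison between the computed distance and $r(A)$.

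Global methods are known in other norms. Nesterov and Protasov~\cite{NP} solved the problem in the max-norm and in the operator $L_1$ and $L_\infty$ norms; see also the recent survey \cite[Section~8.4.2]{NoP}. By the equivalence of norms, their solution in the max-norm approximates $r(A)$ within the factor $d$. We know of no earlier guarantee for~\eqref{eq.prob} better than a fixed power of $d$.

In this paper we show that every positive power of $d$ is attainable in polynomial time (Theorem~\ref{th.main}). No assumption is made on positivity, irreducibility or the sizes of the entries. The power zero is not attainable, unless NP has randomized polynomial-time algorithms (Theorem~\ref{th.hard}). The lower bound is a short consequence of a recent theorem on feedback sets~\cite{O}. It uses the link between acyclic subgraphs and stabilization observed by Cvetkovi\'c and Protasov~\cite{CP}.

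The main work is in the upper bound. We search for a positive vector $\bv$ that certifies stability by the inequality $X\bv\le\bv$. A linear program of Sherali--Adams type~\cite{SA} gives consistent probability distributions for small groups of its coordinates. From them we first extract the orders of magnitude of all coordinates. Then we recover precise values by concave operations, which preserve the linear inequalities of stability exactly.

The paper is arranged as follows. Section~2 fixes the notation. The algorithm is constructed and analysed in Section~3, with the proof of one lemma postponed to the Appendix. Section~4 contains the lower bound, and Section~5 treats the Hurwitz stability.

We may and shall assume that $A\ge0$. Indeed, let $A_+=\max\{A,0\}$ entrywise.  Replacing a feasible $X$ by $\min\{X,A_+\}$ keeps it feasible and increases neither its distance to $A$ nor its distance to $A_+$. For $0\le X\le A_+$ we have $\|X-A\|^2=\|X-A_+\|^2+\|A_+-A\|^2$. So every approximation factor for $A_+$ is valid for $A$.

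\head{2. Framework}

Inequalities and minima of vectors are coordinatewise, $\be$ is the vector of ones, and $t_+=\max\{t,0\}$. We use three standard facts on a matrix $X\ge0$: the number $\rho(X)$ is its eigenvalue; $\rho(X)$ is monotone in the entries; and $X\bv\le\bv$ with $\bv>0$ implies $\rho(X)\le1$. The input is rational, $N$ denotes its binary length, and all constants in $O(\cdot)$ are absolute.

\begin{defi}
A local distribution of order $k$ of variables $x_1,\ldots,x_n$, each taking finitely many values, is a collection of probability distributions of $(x_i)_{i\in S}$, one for each set $S$ with $|S|\le k$, which have the same marginals on intersections.
\end{defi}
A joint distribution of all $n$ variables need not exist. However, every argument that involves at most $k$ of them takes place in an ordinary probability space. We write $\lp$ and $\lE$ for such probabilities and expectations. The symbols $\pr$ and $\av$ are reserved for the random choices of the algorithm.

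The quantile function of a random variable $Z$ is
$$
Q_Z(y)=\min\{t:\ \lp(Z\le t)\ge y\},\quad 0<y\le1;\qquad Q_Z(0)=-\infty .
$$
Thus $Q_Z(y)\le t$ precisely when $\lp(Z\le t)\ge y$, and $\lp(Z<Q_Z(y))<y$ for $y>0$.

\head{3. The closest stable matrix up to a small factor}

We begin by checking that local optimality alone gives no estimate.

\begin{ex}\label{ex.local}
{\em For $M>1$, let
$$
A=\begin{pmatrix}2&M\\1&2\end{pmatrix},\qquad
X_0=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
X_1=\begin{pmatrix}1&M\\0&1\end{pmatrix}.
$$
A feasible matrix $X$ near $X_0$ has diagonal entries $1-a$, $1-b$ with $a,b\ge0$ and $ab\ge x_{12}x_{21}\ge x_{12}/2$. Hence, for small $x_{12}$,
$$
\|X-A\|^2-\|X_0-A\|^2\ \ge\ 2(a+b)-2Mx_{12}\ \ge\ 2\sqrt{2x_{12}}-2Mx_{12}\ \ge\ 0 .
$$
So $X_0$ is a local minimum. It lies at distance $\sqrt{M^2+2}$ from $A$, while $\|X_1-A\|=\sqrt3$.}
\end{ex}

\begin{theorem}\label{th.main}
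There are an absolute constant $C$ and a randomized algorithm which, given a rational $d\times d$ matrix $A$ and an integer $m\ge1$, returns a rational matrix $X\ge0$ such that $\rho(X)\le1$ and
$$
\|X-A\|\ \le\ C^{\,m}\,d^{\,13/m}\ r(A).
$$
The output always has these properties. The expected running time is $N^{O(m)}$.
\end{theorem}

Taking $m=\lceil13/\varepsilon\rceil$ or $m=\lceil\sqrt{\log 2d}\,\rceil$, we obtain

\begin{cor}\label{c.main}
For every fixed $\varepsilon>0$, problem~\eqref{eq.prob} can be solved within the factor $C_\varepsilon d^{\,\varepsilon}$ in expected polynomial time. For $d\ge2$ it can be solved within the factor $2^{O(\sqrt{\log d})}$ in expected time $N^{O(\sqrt{\log d})}$.
\end{cor}

\begin{remark}
{\em A descent method started at the matrix $X$ keeps the estimate. So Theorem~\ref{th.main} supplies local methods, such as the scheme of~\cite{GP}, with a starting point that has a global guarantee. The degree of our polynomial is large, and we do not claim practical efficiency.}
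\end{remark}

\head{3.1. Reduction to a problem on a cone}

Let $n\ge2$, and let a cone $K\subset\re^n_+$ be given by homogeneous linear inequalities of the form $\sum_i c_iu_i\le0$, each having at most one negative coefficient. Such a cone is closed under minima. Indeed, the minimum of two vectors agrees with one of them in the coordinate with the negative coefficient and does not exceed it in the others. For a set $\mathcal E$ of at most $n$ pairs of indices and for weights $w_{jl}\in[0,1]$, we put
$$
F(\bu)\ =\ \sum_{(j,l)\in\mathcal E}w_{jl}\,\bigl(1-u_l/u_j\bigr)_+^2,\qquad \bu>0 .
$$

\begin{prop}\label{p.cone}
Let $K$ and $F$ be given by rational data of length $S$, and let $B,m\ge1$ be integers. In expected time $(S+n+B)^{O(m)}$ one can either find a positive rational vector $\bu\in K$ with
$$
F(\bu)\ \le\ \Lambda\ =\ O\bigl(400^{2m}\,n^{12/m}\log^7n\bigr),
$$
or establish that no vector $\bu^*\in K\cap[1,2^B]^n$ satisfies $F(\bu^*)\le1$.
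\end{prop}

The proof occupies Subsections 3.2 and 3.3. Let us first deduce the main theorem.
\smallskip

{\tt Proof of Theorem~\ref{th.main}.} The condition $\rho(A)\le1$ is checked in polynomial time from the characteristic polynomial. Assume that it fails, and write $r=r(A)$. Let $X^*\le A$ be an optimal matrix and $a_{\min}$ be the least positive entry of $A$. If $r<a_{\min}$, then $X^*\ge(1-r/a_{\min})A$. Hence in all cases
\begin{equation}\label{eq.low}
r\ \ge\ a_{\min}\bigl(1-1/\rho(A)\bigr)\ \ge\ 2^{-N^{O(1)}} .
\end{equation}
The last step is Cauchy's bound for the nonzero root $\rho(A)-1$ of the characteristic polynomial of $A-I$. Since also $r\le\|A\|$, we can list $N^{O(1)}$ powers of two, one of which, $\tau$, satisfies $2r\le\tau<4r$. We run the following procedure for each of them and keep the best matrix.

Put $b_{ij}=\min\{a_{ij},\tau\}$. In the $n=d+d^2$ coordinates $v_i,u_{ij}$ we define $K$ and $F$ by
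\begin{equation}\label{eq.cone}
\sum_j\bigl[(a_{ij}-b_{ij})v_j+b_{ij}u_{ij}\bigr]\le v_i\quad(i=1,\ldots,d),\qquad
F=\sum_{i,j}\frac{b_{ij}^2}{\tau^2}\Bigl(1-\frac{u_{ij}}{v_j}\Bigr)_+^2 .
\end{equation}
A positive point of $K$ gives the matrix
\begin{equation}\label{eq.X}
x_{ij}\ =\ a_{ij}-b_{ij}\,(1-u_{ij}/v_j)_+\ \ge\ 0 .
\end{equation}
We have $x_{ij}v_j\le(a_{ij}-b_{ij})v_j+b_{ij}u_{ij}$, so $X\bv\le\bv$ and $\rho(X)\le1$. Moreover, $\|X-A\|^2=\tau^2F$.

Now let $2r\le\tau<4r$. We show that the second alternative of Proposition~\ref{p.cone} does not occur. Put $\epsilon=r/(2\|A\|)$ and $X'=(1-\epsilon)X^*$. Then $\|A-X'\|\le\tau$, and so $a_{ij}-x'_{ij}=b_{ij}y_{ij}$ with some $y_{ij}\in[0,1]$. Define
\begin{equation}\label{eq.witness}
\bv=(I-X')^{-1}\be\ \ge\ \be,\qquad u_{ij}=(1-y_{ij})\,v_j+\frac1{d\tau}\,.
\end{equation}
The $i$th sum in~\eqref{eq.cone} is at most $(X'\bv)_i+1=v_i$, and $F\le\|A-X'\|^2/\tau^2\le1$. Since $|\det(I-X')|\ge\epsilon^d$, Cramer's rule and~\eqref{eq.low} show that all the coordinates lie between $2^{-N^{O(1)}}$ and $2^{N^{O(1)}}$. A multiple of this point therefore belongs to $[1,2^B]^n$, where $B$ is a fixed polynomial in $N$.

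Thus we obtain a feasible $X$ with $\|X-A\|\le4\sqrt\Lambda\,r$. Finally, $n\le2d^2$ and $\log n=O(m\,d^{1/(4m)})$, hence $4\sqrt\Lambda\le C^md^{13/m}$.
\eop

\head{3.2. Rounding a local distribution}

From now on we use the parameters
$$
L=8n^4,\qquad \eta=1/L,\qquad \Gamma=\bigl\lceil2\log_2\bigl(n(4L+1)\bigr)\bigr\rceil,
$$
$$
R=\max\bigl\{\lceil L^{1/m}\rceil,\ 16(\Gamma+1)\bigr\},\qquad \alpha=400^{2m}R^3 .
$$
We want to shift the variables by constants so that a typical one is at least as large as any given other one with a noticeable probability. The key case is that of bounded variables.

\begin{lemma}\label{l.bounded}
Given a local distribution of order $2m+1$ of variables $x_1,\ldots,x_n\in\{0,\ldots,L\}$, one can generate in $n^{O(m)}$ operations random integers $t_1,\ldots,t_n$ such that the numbers
$$
q'_i\ =\ \min_j\ \lp\,(x_j-t_j\le x_i-t_i)
$$
satisfy $\pr(q'_i<\theta)\le\alpha\theta$ for all $i$ and all $\theta\ge\eta$. All identically zero variables receive the same $t_i$, and hence the same $q'_i$.
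\end{lemma}

This is proved in the Appendix. The next theorem removes the bound on the range. Because of it, the factor in Theorem~\ref{th.main} does not depend on the entries of $A$.

\begin{theorem}\label{th.round}
There is $\beta=O(\alpha\log^2n)$ with the following property. Given a local distribution of order $2m+2$ of variables $z_1,\ldots,z_n\in\{0,\ldots,B\}$, one can generate random integers $f_i$, $|f_i|\le nB$, and rational numbers $q_i\in[0,1]$ such that always
\begin{equation}\label{eq.shift}
\lp\,(z_j-f_j\le z_i-f_i)\ \ge\ q_i\qquad\mbox{for all }i,j,
\end{equation}
and $\pr(q_i<\theta)\le\beta\theta$ for all $i$ and all $\theta\ge\eta$. The expected number of operations is $(nB)^{O(m)}$.
\end{theorem}

Besides Lemma~\ref{l.bounded}, the proof uses several known devices of graph algorithms: scaling of potentials~\cite{Go}, balls of random radius~\cite{B} in their directed form~\cite{BNW}, and a random centre in a shrinking component~\cite{RZ}.
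\smallskip

{\tt Proof.} We shall have $\beta\ge4\alpha$. If $4\alpha\eta>1$, then $q_i=f_i=0$ will do, so assume $4\alpha\eta\le1$.

Let $Q_{ij}$ be the quantile function of $z_j-z_i$. We call $Q_{ij}(q_i)$ the {\em gain} of the arc $i\to j$, and call a simple cycle {\em positive} if its total gain is positive. Condition~\eqref{eq.shift} reads $Q_{ij}(q_i)\le f_j-f_i$. If no cycle is positive, then suitable integers $f_i$ are found by the Bellman--Ford algorithm. So it suffices to choose the numbers $q_i$.

We maintain the numbers $q_i$, a partition of the indices into {\em pieces}, numbers $g_i$, and a scale $s>0$ such that
\begin{itemize}
\item[(a)] every positive cycle lies in one piece;
\item[(b)] $Q_{ij}(q_i)\le g_j-g_i+s$ whenever $i$ and $j$ lie in one piece.
\end{itemize}
Both properties survive any decrease of the $q_i$. Initially there is one piece, $q_i=1$, $g_i=0$ and $s=B$. Each round consists of the two steps below and divides $s$ by $4n^2$. We stop when $s<1/n$. Then no positive cycle remains, since its gain would be an integer in $(0,1)$.
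\smallskip

{\tt Splitting.} Give the arc $i\to j$ of a piece the length
$$
\ell_{ij}\ =\ \lp\,(z_j-g_j<z_i-g_i-ns),
$$
and let $\dist$ be the shortest path distance inside that piece. Along a positive cycle the numbers $Q_{ij}(q_i)-g_j+g_i$ are at most $s$ and have a positive sum. Hence each of them exceeds $-ns$, and
\begin{equation}\label{eq.short}
\ell_{ij}\ \le\ \lp\,\bigl(z_j-z_i<Q_{ij}(q_i)\bigr)\ <\ q_i\qquad\mbox{on every positive cycle.}
\end{equation}

Suppose $\dist(u,v)>1/4$ for two indices of a piece $P$. The sets $\{\dist(u,\cdot)\le1/8\}$ and $\{\dist(\cdot,v)\le1/8\}$ are disjoint, so one of them has at most $|P|/2$ elements. Let $w(\cdot)$ be the corresponding distance function. Put $\kappa=\lceil8\ln(2n/\eta)\rceil$ and note that $\kappa\eta<1$. We let a radius $\gamma$ run through $0,\eta,2\eta,\ldots$, stopping at each value with probability $\kappa\eta$, and at $1/8$ in any case. Then we replace $P$ by $P'=\{i\in P:\ w(i)\le\gamma\}$ and $P\setminus P'$, and replace $q_i$ by $\min\{q_i,|w(i)-\gamma|\}$ for all $i\in P$.

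Property (a) is preserved. Indeed, apply~\eqref{eq.short} with the new numbers $q_i$. If $w=\dist(u,\cdot)$, then an arc of a positive cycle with $i\in P'$ has $w(j)<w(i)+q_i\le\gamma$, so the cycle cannot leave $P'$. If $w=\dist(\cdot,v)$, then an arc with $i\notin P'$ has $w(j)>w(i)-q_i\ge\gamma$, so the cycle cannot enter $P'$.

We repeat this until all distances in all pieces are at most $1/4$. For $c,i$ in one piece we then have $\lp(z_i-g_i<z_c-g_c-n^2s)\le1/4$. This follows by induction along a shortest path, each step involving three variables. The same holds with $c$ and $i$ exchanged. Consequently,
\begin{equation}\label{eq.spread}
\sigma(c,i)\ :=\ Q_{ci}(2/3)-Q_{ci}(1/3)\ \le\ 2n^2s .
\end{equation}
Note that $\sigma(c,i)$ depends only on the given local distribution.
\smallskip

{\tt Refinement.} Put $s'=s/(4n^2)$, and let $k$ be the least odd integer with $4e^{-k/18}\le\eta$. In each piece $P$ choose an index $c$ uniformly at random. For a set $T\subset P$ with $|T|\le2m+1$, take $k$ independent copies of the vector $(z_i-z_c)_{i\in T}$, and let $(\mu_i)_{i\in T}$ be their coordinatewise median. This defines a local distribution of order $2m+1$. Let $\hat\mu_i$ be the point of $[Q_{ci}(1/3),Q_{ci}(2/3)]$ nearest to $\mu_i$. By Hoeffding's inequality, $\lp(\hat\mu_i\ne\mu_i)\le2e^{-k/18}\le\eta/2$. By~\eqref{eq.spread}, the variables
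$$
x_i\ =\ \bigl\lfloor\bigl(\hat\mu_i-Q_{ci}(1/3)\bigr)/s'\bigr\rfloor\quad(i\in P),\qquad x_i=0\quad(i\notin P)
$$
take values in $\{0,\ldots,L\}$. We apply Lemma~\ref{l.bounded} to them repeatedly until $q'_c\ge1/(2\alpha)$. Each trial succeeds with probability at least $1/2$, so the accepted one satisfies $\pr(q'_i<\theta)\le2\alpha\theta$ for $\theta\ge\eta$. For $i\in P$ we set $g_i=Q_{ci}(1/3)+s't_i$ and replace $q_i$ by $\min\{q_i,(q'_i-\eta)_+/k\}$.

Let us verify (b) at the scale $s'$. With $\lp$-probability at least $q'_i-\eta$ we have $x_j-t_j\le x_i-t_i$, $\hat\mu_i=\mu_i$ and $\hat\mu_j=\mu_j$. In this case $\mu_j-g_j\le\mu_i-g_i+s'$. More than half of the copies have $z_j-z_c\le\mu_j$, and more than half have $z_i-z_c\ge\mu_i$. Hence one copy has $z_j-z_i\le g_j-g_i+s'$. By the union bound, a single copy satisfies this with probability at least $(q'_i-\eta)/k$, which is (b).
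\smallskip

{\tt The probability estimate.} Fix $i$ and $\theta\ge\eta$. We may assume that $6\kappa\theta\le1$ and $4\alpha k\theta\le1$, since otherwise the bound~\eqref{eq.beta} below is trivial.

Consider one splitting of the piece containing $i$, conditionally on the past, and put $H=\pr(|w(i)-\gamma|<\theta)$. At most $3\theta/\eta$ values of $\gamma$ contribute to $H$. The value $1/8$ has probability at most $e^{-\kappa/8}\le\eta/(2n)$. Each of the others has probability at most $\kappa\eta\,\pr(\gamma>w(i)-\theta)\le\kappa\eta\,(\pr(i\in P')+H)$. Therefore $H\le6\kappa\theta\,\pr(i\in P')+\eta/n$. There are fewer than $n$ splittings in the whole process, and $i$ falls into $P'$ at most $\log_2n$ times. So splittings push $q_i$ below $\theta$ with probability at most $6\kappa\theta\log_2n+\eta$.

Consider one refinement. If $\sigma(c,i)<s'$, then $x_i\equiv x_c\equiv0$. Hence $q'_i=q'_c$ and $(q'_i-\eta)/k\ge1/(4\alpha k)\ge\theta$. If $\sigma(c,i)\ge s'$, we call the round {\em dangerous}. Such a round pushes $q_i$ below $\theta$ with probability at most $2\alpha(k\theta+\eta)\le4\alpha k\theta$.

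Let $P_1\supset P_2\supset\cdots$ be the pieces containing $i$ at the successive refinements, and $s_1,s_2,\ldots$ be the scales. By~\eqref{eq.spread}, every $c\in P_{l+2}$ has $\sigma(c,i)\le2n^2s_{l+2}<s_{l+1}$. So, however the process continues, the conditional probability that round $l$ is dangerous is at most $1-|P_{l+2}|/|P_l|\le\ln(|P_l|/|P_{l+2}|)$. We sum over $l$ and count the last two rounds separately. The expected number of dangerous rounds is then at most $2\ln n+2$. Altogether,
\begin{equation}\label{eq.beta}
\pr(q_i<\theta)\ \le\ \bigl(6\kappa\log_2n+1+8\alpha k(\ln n+1)\bigr)\,\theta ,
\end{equation}
and both $\kappa$ and $k$ are $O(\log n)$.

It remains to count the operations. There are $O(\log 2B)$ rounds. A value of the joint distribution function of $2m+1$ medians is computed by adding the copies one at a time and recording, for each coordinate, how many of them are below its threshold. This requires $(k+1)^{2m+1}$ states. So a round takes $(nB)^{O(m)}$ operations on average.
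\eop

\head{3.3. The Algorithm}

We now prove Proposition~\ref{p.cone}. If $0<\bu\le\bu'\le(1+\eta)\bu$, then the numbers $(1-u_l/u_j)_+$ and $(1-u'_l/u'_j)_+$ differ by at most $\eta$. Since $2n\eta^2\le1$, it follows that
\begin{equation}\label{eq.cont}
F(\bu)\le2F(\bu')+1,\qquad F(\bu')\le2F(\bu)+1 .
\end{equation}

{\tt Step 1. The linear program.} Consider the grid $\mathcal G=\{2^z(1+t\eta):\ z=0,\ldots,B,\ t=0,\ldots,L-1\}$. The unknowns are a local distribution of order $2m+2$ of variables $x_1,\ldots,x_n\in\mathcal G$, and vectors $\bu^{ijab}\in K$ for all indices $i,j$ and all $a,b\in\mathcal G$. We require that, for every coordinate $l$,
\begin{equation}\label{eq.lp1}
\lE\bigl[x_l\,{\bf 1}_{\{x_i=a,\,x_j=b\}}\bigr]\ \le\ u^{ijab}_l\ \le\ (1+\eta)\,\lE\bigl[x_l\,{\bf 1}_{\{x_i=a,\,x_j=b\}}\bigr],
\end{equation}
and that
\begin{equation}\label{eq.lp2}
\sum_{(j,l)\in\mathcal E}w_{jl}\ \lE\,(1-x_l/x_j)_+^2\ \le\ 3 .
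\end{equation}
If a vector $\bu^*$ as in the proposition exists, then this program is feasible. Indeed, round $\bu^*$ down to the grid, concentrate the distribution at the resulting point, take $\bu^{ijab}={\bf 1}_{\{x_i=a,\,x_j=b\}}\bu^*$, and use~\eqref{eq.cont}. So infeasibility establishes the second alternative. Otherwise we fix a solution.
\smallskip

{\tt Step 2. Orders of magnitude.} Apply Theorem~\ref{th.round} to $z_i=\lfloor\log_2x_i\rfloor$. By~\eqref{eq.shift},
\begin{equation}\label{eq.quant}
2^{f_i}\,Q_{x_j/x_i}(y)\ \le\ 2^{f_j+1}\qquad\mbox{for }0<y\le q_i .
\end{equation}

{\tt Step 3. A point of the cone.} Let $p=O(\log n)$ be the least positive integer with $2^p\ge2n(p+1)/\eta$. For a random variable $Z\ge0$, put
$$
\psi_i(Z)=\int_0^1(q_i-y)_+^p\,Q_Z(y)\,dy,\qquad\mbox{and let}\qquad
U_j=\sum_i2^{f_i}\,\psi_i(x_j/x_i).
$$
Such functionals are known as spectral risk measures~\cite{Ac}. By the rearrangement inequality \cite[Chapter~X]{HLP}, for every variable $T$ that is uniform on $[0,1]$ and defined jointly with $Z$,
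\begin{equation}\label{eq.rearr}
\lE\bigl[(q_i-T)_+^p\,Z\bigr]\ \ge\ \psi_i(Z),
\end{equation}
with equality if $Z=Q_Z(T)$. Such a $T$ is obtained from $Z$ and independent randomness, by drawing a uniform point of the interval on which $Q_Z$ takes the observed value. Hence $\psi_i$ is a minimum of non-negative linear functionals. In particular, it is monotone and concave.

Let $W_{ij}(a,b)$ be the mean of $(q_i-y)_+^p$ over the interval on which $Q_{x_j/x_i}(y)=b/a$, and zero if there is no such interval. Apply~\eqref{eq.rearr} to $Z=x_l/x_i$, with $T$ constructed from $x_j/x_i$. We get
$$
\lE\bigl[W_{ij}(x_i,x_j)\,x_l/x_i\bigr]\ \ge\ \psi_i(x_l/x_i),\qquad\mbox{with equality for }j=l .
$$
In view of~\eqref{eq.lp1}, the rational vector
$$
\bu\ =\ \sum_i2^{f_i}\,\min_j\,\sum_{a,b\in\mathcal G}\frac{W_{ij}(a,b)}{a}\,\bu^{ijab}
$$
satisfies $\bU\le\bu\le(1+\eta)\bU$. It belongs to $K$, because the convex cone $K$ is closed under minima. It is positive unless all the $q_i$ vanish. In that exceptional case we take for both $\bu$ and $\bU$ the positive vector $\sum_{a,b}\bu^{12ab}\in K$.
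\smallskip

Steps 2 and 3 are repeated until $F(\bu)\le\Lambda$. The number of repetitions is controlled by the following lemma.

\begin{lemma}\label{l.edge}
Let $q_j\ge\eta$ and $Y=(1-x_l/x_j)_+$. Then
$$
(1-U_l/U_j)_+^2\ \le\ \frac{2p}{q_j}\ \lE\,Y^2 .
$$
\end{lemma}
{\tt Proof.} On the set $\{(i,y):\ 0<y<q_i\}$ consider the measure with density $2^{f_i}Q_{x_j/x_i}(y)$ and the function $g(i,y)=q_i-y$. In the $L_p$ norm of this measure, $U_j=\|g\|_p^p$. The term $i=j$ gives $U_j\ge2^{f_j}q_j^{p+1}/(p+1)$, while~\eqref{eq.quant} gives $\|1\|_p^p\le2n\,2^{f_j}$. By the choice of $p$,
\begin{equation}\label{eq.norms}
\|1\|_p\ \le\ \frac2{q_j}\,\|g\|_p .
\end{equation}

For $\lambda\in(0,1)$, put $\delta=\delta(\lambda)=\lp(Y>\lambda)$ and $Z_i^\lambda={\bf 1}_{\{Y\le\lambda\}}\,x_j/x_i$. This variable differs from $x_j/x_i$ with probability $\delta$. Hence $Q_{Z_i^\lambda}(y+\delta)\ge Q_{x_j/x_i}(y)$ for $0<y\le1-\delta$. Using the triangle inequality, then~\eqref{eq.norms} and Bernoulli's inequality, we obtain
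$$
\sum_i2^{f_i}\psi_i(Z_i^\lambda)\ \ge\ \|(g-\delta)_+\|_p^p\ \ge\ \bigl(\|g\|_p-\delta\|1\|_p\bigr)_+^p\ \ge\ U_j\,\bigl(1-\varphi(\lambda)\bigr),
$$
where $\varphi(\lambda)=\min\{1,\,2p\,\delta(\lambda)/q_j\}$. Now $x_l/x_i\ge(1-Y)\,x_j/x_i=\int_0^1Z_i^\lambda\,d\lambda$. Since the $\psi_i$ are monotone and concave, $U_l\ge U_j\bigl(1-\int_0^1\varphi\bigr)$. Finally, $0\le\varphi\le1$, and so
$$
\Bigl(\int_0^1\varphi\Bigr)^2\ \le\ 2\int_0^1\lambda\,\varphi(\lambda)\,d\lambda\ \le\ \frac{2p}{q_j}\int_0^12\lambda\,\delta(\lambda)\,d\lambda\ =\ \frac{2p}{q_j}\,\lE\,Y^2 .
$$
\eop

{\tt Proof of Proposition~\ref{p.cone}.} Theorem~\ref{th.round} gives $\pr(q_j<\eta)\le\beta\eta$ and
$$
\av\bigl[q_j^{-1};\ q_j\ge\eta\bigr]\ \le\ 1+\int_1^L\pr(q_j<1/y)\,dy\ \le\ 1+\beta\ln L .
$$
We bound the terms of $F(\bU)$ with $q_j<\eta$ by one, and the other terms by Lemma~\ref{l.edge}. Together with~\eqref{eq.lp2} this yields
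$$
\av\,F(\bU)\ \le\ \Lambda_0\ :=\ 6p\,(1+\beta\ln L)+n\beta\eta\ =\ O(\alpha\log^4n).
$$
By Markov's inequality and~\eqref{eq.cont}, each trial gives $F(\bu)\le4\Lambda_0+1$ with probability at least $1/2$. We take for $\Lambda$ an integer upper bound of this number of the same order. It has the stated size, since $R=O(n^{4/m}\log n)$.

The linear program has size $(S+n+B)^{O(m)}$, and so do all the numbers computed from its solution. The continuous random variables used in Lemma~\ref{l.bounded} enter only through comparisons with rational numbers, so their binary digits can be drawn on demand. This gives the bound on the expected time.
\eop

\head{4. Can the factor be a constant?}

For a directed graph $G$, let $\phi(G)$ be the least size of a set of vertices that meets all directed cycles. We use the following result \cite[main theorem]{O}: {\em for every constant $c\ge1$, given $G$ and a positive integer $k$, it is NP-hard to distinguish $\phi(G)\le k$ from $\phi(G)>ck$.} Such hardness was known earlier under the Unique Games Conjecture~\cite{GMR}.

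\begin{theorem}\label{th.hard}
For every constant $C\ge1$, it is NP-hard to approximate $r(A)$ within the factor $C$, even for matrices with entries $0$ and $2$.
\end{theorem}
{\tt Proof.} Replace every vertex $v$ of $G$ by an arc $v^-\to v^+$, and every arc $u\to v$ by $u^+\to v^-$. Let $A$ be twice the adjacency matrix of the new graph. If a set of vertices meets all cycles of $G$, then deleting the corresponding arcs $v^-\to v^+$ makes the matrix nilpotent. So $r(A)^2\le4\phi(G)$.

Conversely, let $X$ be feasible. Every cycle of the new graph has an arc with $x_{ij}\le1$, for otherwise $\rho(X)>1$. Each such arc contributes at least one to $\|X-A\|^2$. The vertices of $G$ that correspond to the heads of these arcs meet all cycles of $G$. Thus
\begin{equation}\label{eq.fvs}
\phi(G)\ \le\ r(A)^2\ \le\ 4\,\phi(G),
\end{equation}
and it remains to apply the quoted result with $c=4C^2$.
\eop

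\begin{cor}
Unless ${\rm NP}\subseteq{\rm BPP}$, a randomized polynomial-time algorithm for problem~\eqref{eq.prob} with a factor of the form ${\rm const}\cdot d^{\,\varepsilon}$ exists if and only if $\varepsilon>0$.
\end{cor}

\begin{remark}
{\em This settles the attainable powers of $d$, but not the precise growth of the best factor. In particular, we have not obtained a polylogarithmic factor. Our bound loses a constant at each level of the recursion in Lemma~\ref{l.bounded}.}
\end{remark}

\head{5. Positive Hurwitz stability}

For systems in continuous time, $X$ must be a Metzler matrix ($x_{ij}\ge0$ for $i\ne j$), and its spectral abscissa ${\rm sa}(X)$, the largest real part of an eigenvalue, must be at most zero. If $X+cI\ge0$, then ${\rm sa}(X)=\rho(X+cI)-c$. Hence the abscissa of a Metzler matrix is an eigenvalue, it is monotone in the entries, and $X\bv\le0$ with $\bv>0$ implies ${\rm sa}(X)\le0$.

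\begin{theorem}\label{th.hurwitz}
Theorems~\ref{th.main} and~\ref{th.hard} remain true for the problem of minimizing $\|X-A\|$ over Metzler matrices $X$ with ${\rm sa}(X)\le0$.
\end{theorem}
{\tt Proof.} As in the Introduction, we may assume that $A$ is Metzler. Let ${\rm sa}(A)>0$, let $r\le\|A\|$ be the optimal value and $X^*\le A$ be an optimal matrix. Take the least positive integer $c$ for which $A+cI$ has a positive diagonal, and let $a_{\min}$ be the least positive entry of $A+cI$. The argument for~\eqref{eq.low}, applied to $X^*+cI$, gives
$$
r\ \ge\ a_{\min}\,\frac{{\rm sa}(A)}{c+{\rm sa}(A)}\ \ge\ 2^{-N^{O(1)}} .
$$

In~\eqref{eq.cone} we now put $b_{ii}=\tau$ and replace the right-hand side $v_i$ by zero. In the $i$th inequality only the coefficient of $v_i$ can be negative, so Proposition~\ref{p.cone} applies. The formula for $x_{ij}$ in~\eqref{eq.X} gives a Metzler matrix with $X\bv\le0$ and $\|X-A\|^2=\tau^2F$.

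For $2r\le\tau<4r$, take $X'=X^*-(r/d)I$ and $\bv=-(X')^{-1}\be\ge0$. Then $\|A-X'\|\le\tau$, and we define $u_{ij}$ as in~\eqref{eq.witness}. This is a point of the cone with $F\le1$. Its coordinates obey the same bounds as before, because $|x'_{ii}|\,v_i\ge1$ and $|\det X'|\ge(r/d)^d$. This proves the analogue of Theorem~\ref{th.main}.

For the lower bound we use the matrix $A$ from Theorem~\ref{th.hard}. A nilpotent non-negative matrix is still feasible. If $X$ is feasible, then every cycle contains an arc with $x_{ij}\le1$ or a vertex with $x_{ii}\le-1$. Otherwise the principal submatrix on this cycle would have positive row sums, and hence a positive abscissa. Each such entry contributes at least one to $\|X-A\|^2$, so~\eqref{eq.fvs} holds again.
\eop

\head{Appendix}

{\tt Proof of Lemma~\ref{l.bounded}.} We approximate the function $(i,t)\mapsto\lE(x_i-t)$ by a random monotone function, and take for $t_i$ the point where it crosses a random level. The approximation treats small and large deviations from a nearby centre separately. A unit shift of $t$ acts mostly on the first part, and a rare large change of $x_i$ mostly on the second. The centres are selected by random shifts, as in the clustering of Miller, Peng and Xu~\cite{MPX}.
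\smallskip

{\tt 1. The tree.} Let $\mathcal I=\{1,\ldots,n\}\times\{-2L,\ldots,2L\}$. A node of the tree consists of two numbers $s,p$ and a family of variables $(\xi_a)_{a\in\mathcal I}$, any two of which differ by at most $s$. The root has $\xi_{(i,t)}=x_i-t$, $s=5L$ and $p=1$. At every node we put
$$
h\ =\ \frac{p\,s}{2R^3}\,.
$$
A node is a leaf if $s\le2R$ or $p\le\eta$. Any other node has two children for each $c\in\mathcal I$. With $D_a=(\xi_c-\xi_a)_+$, they are
$$
\begin{array}{ll}
\xi^{c0}_a=-\min\{D_a,\ s/R\}, &\mbox{with the numbers }\ s/R,\ p;\\[1mm]
\xi^{c1}_a=-(D_a-s/R)_+, &\mbox{with the numbers }\ s,\ p/R .
\end{array}
$$
Both children have $h/R$ in place of $h$. Writing $\Delta(a,c)=\lE|\xi_a-\xi_c|$, we have
\begin{equation}\label{eq.ident}
\lE\xi_c+2\,\lE\xi^{c0}_a+2\,\lE\xi^{c1}_a\ =\ \lE\xi_a-\Delta(a,c).
\end{equation}

At depth $k$ we have $\xi_{(i,t)}=\chi(x_i-t)$, where the function $\chi$ is non-decreasing and $1$-Lipschitz, is common to the whole node, and depends on at most $k$ of the variables $x_j$. Since $R^m\ge L$, the path to an inner node has at most $m-1$ steps of each kind. So the depth of the tree is at most $2m-1$, and any two variables of one node involve at most $2m+1$ of the $x_j$. This justifies all uses of $\lE$ and $\lp$ below.
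\smallskip

{\tt 2. The random functions.} At every inner node we make the following choices, all independent. For each $c$, let $Z_c$ be an integer with $\pr(Z_c\ge z)=2^{-z}$, $z=0,1,\ldots$, and put $G_c=16h\min\{Z_c,\Gamma\}$. For $j=0,1$, let $\omega_{cj}$ be uniform on $[0,1)$, and put $[y]_{cj}=h\lfloor y/h+\omega_{cj}\rfloor$. This rounding is monotone, has mean $y$, and differs from $y$ by at most $h$.

For $\theta\ge0$ we define $M_\theta(a)=\lE\xi_a-\theta s$ at a leaf, and
\begin{equation}\label{eq.M}
M_\theta(a)\ =\ \max_{c\in\mathcal I}\Bigl\{G_c+\lE\xi_c+2\bigl[M^{c0}_\theta(a)\bigr]_{c0}+2\bigl[M^{c1}_\theta(a)\bigr]_{c1}\Bigr\}
\end{equation}
at an inner node, where $M_\theta^{cj}$ are the functions of the children. Thus $M_\theta(a)$ is a non-decreasing function of the values at the leaves, and this function is the same for all $a$ and $\theta$.

We claim that at every node
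\begin{equation}\label{eq.acc}
|M_0(a)-\lE\xi_a|\ \le\ Rh .
\end{equation}
This is clear at a leaf. If it holds for the children, then their errors are at most $h$ before rounding and $2h$ after it. By~\eqref{eq.ident}, the $c$th term of~\eqref{eq.M} for $\theta=0$ is within $8h$ of $\lE\xi_a+G_c-\Delta(a,c)$. Every term is therefore at most $\lE\xi_a+(16\Gamma+8)h$, and the term $c=a$ is at least $\lE\xi_a-8h$. This proves~\eqref{eq.acc}.

Call $c$ a {\em candidate} for $a$ if $G_c-\Delta(a,c)$ is within $16h$ of its maximum over $c$. By the preceding estimate, the maximum defining $M_0(a)$ is attained at a candidate. Comparing with $c=a$, we see that every candidate satisfies
\begin{equation}\label{eq.near}
\Delta(a,c)\ \le\ 16(\Gamma+1)h\ \le\ Rh .
\end{equation}

The expected number of candidates is at most $5$. To see this, first ignore the truncation at $\Gamma$, and fix all $Z_{c'}$ with $c'\ne c$. Then $c$ is a candidate precisely when $Z_c\ge z$ for some integer $z\ge0$, and it is the unique maximizer of $G_c-\Delta(a,c)$ when $Z_c\ge z+2$. The first event is four times as likely as the second, so the expected number is at most $4$. Truncation occurs with probability at most $|\mathcal I|\,2^{-\Gamma}\le1/|\mathcal I|$ and adds at most one.
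\smallskip

{\tt 3. The main estimate.} Fix $\theta\ge\eta$ and $a=(i,t)$ with $t<2L$, and let $a'=(i,t+1)$. At each node consider the non-negative quantities
$$
U=M_0(a)-M_0(a'),\qquad V=M_0(a)-M_\theta(a),\qquad e=\lE(\xi_a-\xi_{a'}).
$$
We prove by induction that a node of height at most $k$ satisfies
\begin{equation}\label{eq.ind}
\av U\le20^ke,\qquad \av V\le20^k\theta s,\qquad
\av\min\{U,V\}\le400^kR^3\theta\quad\mbox{if }e\le p .
\end{equation}
At a leaf, $U=e$ and $V=\theta s$. If $e\le p$, then either $V\le2R\theta$ or $U\le\eta\le\theta$. So~\eqref{eq.ind} holds.

At an inner node put
$$
U_{cj}=[M_0^{cj}(a)]_{cj}-[M_0^{cj}(a')]_{cj},\qquad
V_{cj}=[M_0^{cj}(a)]_{cj}-[M_\theta^{cj}(a)]_{cj}.
$$
These are non-negative integer multiples of $h$. The rounding preserves means and commutes with maxima. Hence $U_{cj}$, $V_{cj}$ and $\min\{U_{cj},V_{cj}\}$ have the same expectations as $U$, $V$ and $\min\{U,V\}$ at the corresponding child. If $c$ attains the maximum defining $M_0(a)$, then $U\le2(U_{c0}+U_{c1})$ and $V\le2(V_{c0}+V_{c1})$. Consequently,
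$$
\min\{U,V\}\ \le\ 2\Bigl(\min\{U_{c0},V_{c0}\}+\min\{U_{c1},V_{c1}\}+\frac{U_{c0}V_{c1}+U_{c1}V_{c0}}{h}\Bigr).
$$
We bound each of these three right-hand sides by its sum over all candidates $c$. The set of candidates, the pair $(U_{c0},V_{c0})$ and the pair $(U_{c1},V_{c1})$ are mutually independent.

The values of $e$ at the two children satisfy $e_{c0}+e_{c1}=\lE(D_{a'}-D_a)\le e$. Hence $\av U\le5\cdot2\cdot20^{k-1}e$ and $\av V\le5\cdot4\cdot20^{k-1}\theta s$, as required.

Now let $e\le p$. Then $e_{c0}\le p$. Since $0\le D_{a'}-D_a\le1$ and $s/R>2$, every $c$ satisfying~\eqref{eq.near} has
$$
e_{c1}\ \le\ \lp\,(D_a>s/R-1)\ \le\ \frac{2R}{s}\,\Delta(a,c)\ \le\ \frac{2R^2h}{s}\ =\ \frac pR\,.
$$
So the third bound in~\eqref{eq.ind} applies to both children of every possible candidate. We obtain
$$
\av\min\{U,V\}\ \le\ 10\cdot400^{k-1}\Bigl(2R^3\theta+\frac{p\,\theta s}{h}\Bigr)\ =\ 40\cdot400^{k-1}R^3\theta ,
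$$
which completes the induction.
\smallskip

{\tt 4. The shifts.} Let $M_\theta$ now denote the functions at the root, where $e=p=1$. Take an independent $\lambda$, uniform on $(0,L)$, and put
$$
t_i\ =\ \max\{t:\ M_0(i,t)\ge\lambda\}.
$$
At the root $Rh<L$, so~\eqref{eq.acc} gives $M_0(i,-2L)>L$ and $M_0(i,2L)<0$. Hence $-2L\le t_i<2L$. Identically zero variables have the same values at all leaves, and so they receive the same shift.

Suppose $q'_i<\theta$, that is, $\lp(x_j-t_j\le x_i-t_i)<\theta$ for some $j$. Then $x_j-(t_j+1)\ge x_i-t_i$ outside an event of probability less than $\theta$. At every leaf this gives $\lE\xi_{(j,t_j+1)}\ge\lE\xi_{(i,t_i)}-\theta s$. By the monotonicity of~\eqref{eq.M},
$$
M_\theta(i,t_i)\ \le\ M_0(j,t_j+1)\ <\ \lambda .
$$
Also $M_0(i,t_i+1)<\lambda$. Thus, for $a=(i,t_i)$, we have $M_0(a)-\min\{U,V\}<\lambda\le M_0(a)$. For a fixed $a$ this event has probability at most $\av\min\{U,V\}/L$. Summing over the $4L$ possible values of $t$ and using~\eqref{eq.ind}, we conclude that
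$$
\pr(q'_i<\theta)\ \le\ 4\cdot400^{2m-1}R^3\theta\ \le\ \alpha\theta .
$$
The tree has $n^{O(m)}$ nodes, and each expectation is a sum of $n^{O(m)}$ terms. This gives the number of operations.
\eop

\end{document}
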